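\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\CDSR}{\textsc{CDS-R}}
\newcommand{\XL}{\textsf{XL}}

\title{Sharp Thresholds for the Reconfiguration of\\ Connected Dominating Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Connected Dominating Set Reconfiguration} (\CDSR) asks whether one connected dominating set can be turned into another by adding and removing single vertices, so that every intermediate set is a connected dominating set of size at most $k$. The problem was known to have a polynomial kernel on planar graphs, to be \XL-complete with parameter $k$ on $5$-degenerate graphs of treewidth $13$, and to be $\mathsf{W}[1]$-hard on $5$-degenerate graphs when the length $\ell$ of the sequence is also a parameter. We determine the exact thresholds for degeneracy, treewidth and excluded clique minors. With parameter $k$, the problem is \XL-complete on $2$-degenerate graphs of treewidth $5$, and hence on $K_7$-minor-free graphs. In contrast, it has a linear kernel on every minor-closed class that excludes the join of $K_4$ and a path. This includes $K_6$-minor-free graphs, graphs of treewidth $4$ and graphs of bounded genus. With parameter $k+\ell$, the problem is $\mathsf{W}[1]$-hard on $3$-degenerate graphs and fixed-parameter tractable on $2$-degenerate graphs.
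\end{abstract}

\section{Introduction}

A reconfiguration problem concerns the way in which the feasible solutions of an instance are linked by small changes. Two solutions are given, and one has to decide whether a series of such changes leads from the first to the second without ever losing feasibility. We refer to~\cite{survey} for a survey of the parameterized aspects.

We consider connected dominating sets under the \emph{Token Addition/Removal} (\textsf{TAR}) rule. An instance $(G,S,T,k)$ of \CDSR{} consists of a graph $G$ and two connected dominating sets $S,T$ of size at most $k$. A \emph{reconfiguration sequence} is a sequence of connected dominating sets of size at most $k$, each obtained from its predecessor by adding or removing one vertex. The question is whether such a sequence leads from $S$ to $T$. When the parameter is $k+\ell$, the sequence must have at most $\ell$ steps.

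Without the connectivity requirement, the problem is fixed-parameter tractable with parameter $k$ on all biclique-free classes~\cite{sparse}. Lokshtanov, Mouawad, Panolan and Siebertz~\cite{LMPS} showed that connectivity changes the picture. They proved that \CDSR{} is $\mathsf{W}[1]$-hard with parameter $k+\ell$ on $5$-degenerate graphs, gave a polynomial kernel on planar graphs, and conjectured tractability with parameter $k$ on nowhere dense classes. Bousquet, Deschamps, Mary, Mouawad and Pierron~\cite{tape} refuted the conjecture. Working with the closely related token jumping rule, they proved \XL-completeness on $5$-degenerate graphs of treewidth $13$ and pathwidth $19$. Here \XL{} is the class of problems solvable in space $f(k)\log n$, and \XL-hardness implies $\mathsf{W}[1]$-hardness. Linear kernels are known for the reconfiguration of independent sets on planar graphs~\cite{BC} and on graphs of bounded treewidth~\cite{BDP}. We are not aware of one for \CDSR{} on planar graphs.

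We improve the upper and the lower bounds until they meet (Table~\ref{tab}). We first show that \CDSR{} is \XL-complete with parameter $k$, and \textsf{PSPACE}-complete, on $2$-degenerate graphs of treewidth at most $5$ and pathwidth at most $10$ (Theorem~\ref{thm:xl}). With parameter $k+\ell$ it is $\mathsf{W}[1]$-hard on $3$-degenerate graphs and fixed-parameter tractable on $2$-degenerate graphs (Theorem~\ref{thm:kl}). Both lower bounds also hold for token jumping. The first reduction takes from~\cite{tape} the idea of read heads that move in step along cyclically numbered tapes. As in~\cite{LMPS}, a head is a small connected set that must contain prescribed colors. The new ingredient is a tape that can be both driven and read through only four vertices.

\begin{table}[ht]
\centering
\begin{tabular}{llccc}
\hline
parameter & restriction & tractable & hard & previously known hard\\
\hline
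$k$ & treewidth & $4$ & $5$ & $13$ \cite{tape}\\
$k$ & excluded clique minor & $K_6$ & $K_7$ & $K_{15}$ (from \cite{tape})\\
$k$ & degeneracy & $1$ & $2$ & $5$ \cite{LMPS,tape}\\
$k+\ell$ & degeneracy & $2$ & $3$ & $5$ \cite{LMPS}\\
\hline
\end{tabular}
\caption{The thresholds for \CDSR. Degeneracy $1$ is trivial: in a tree with at least three vertices, the connected dominating sets are the supersets of the set of non-leaves.}\label{tab}
\end{table}

We then show that four vertices are necessary. Let $K_4\vee P_t$ be the graph obtained from a path on $t$ vertices by adding four universal vertices. We prove that \CDSR{} has a kernel with $\Oof(k)$ vertices on every minor-closed class that excludes some $K_4\vee P_t$ (Theorem~\ref{thm:kernel}). The main step is to show that the parts of a graph that are controlled by three vertices have only finitely many possible effects on reconfiguration. Together with a local version of the domination cores of Dawar and Kreutzer~\cite{DK}, this makes the protrusion replacement technique of Bodlaender et al.~\cite{meta} available. As is usual with that technique, the kernel for each class uses a finite table whose existence we prove but which we do not construct.

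The two results give a dichotomy for all minor-closed classes that are closed under clique-sums (Corollary~\ref{cor}). We do not obtain one for arbitrary minor-closed classes, and the cases of pathwidth $5,\dots,9$ remain open.

Section~\ref{sec:prelim} fixes notation and lists the results we use. Section~\ref{sec:hard} contains the lower bounds and Section~\ref{sec:kernel} the kernel. The lemma marked with $\star$ is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $N(X)$ and $N[X]$ for the open and closed neighborhood of a vertex set, and CDS for connected dominating set. The vertices of the current set are \emph{occupied}, or carry a \emph{token}. A \emph{jump} is an addition followed by a removal.

Every superset of a CDS is a CDS. Call two CDSs $X,X'$ \emph{compatible} if $|X\cup X'|\le k$. Then a reconfiguration sequence from $S$ to $T$ exists if and only if they are joined by a sequence of CDSs in which consecutive sets are compatible. If a CDS has at least two vertices, then every vertex of the graph has a neighbor in it. In particular, it contains every vertex that has a pendant neighbor.

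A \emph{boundaried graph} is a graph with a tuple of distinct boundary vertices. Two such graphs are \emph{glued} by identifying their boundaries. We use the sunflower lemma and basic facts on treewidth~\cite{book}, the bounded average degree of proper minor-closed classes, and the theorem that graphs excluding a fixed grid minor have bounded treewidth~\cite{RS5}. We also need the following results, in which $\Gc$ is a proper minor-closed class.

\begin{proposition}[\cite{FST}]\label{prop:EP}
For every connected planar graph $F$ there is a constant $c$ with the following property. If $G\in\Gc$ has at most $m$ disjoint minor models of $F$, then some set of at most $cm$ vertices meets all models of $F$ in $G$.
\end{proposition}

\begin{proposition}[\cite{Kim}]\label{prop:decomp}
For every $\eta$ there is $b$ with the following property. If $G\in\Gc$, $X\ne\emptyset$ and $G-X$ has treewidth at most $\eta$, then $V(G)$ has a partition $Y_0,\dots,Y_p$ with $X\subseteq Y_0$ and $|Y_0|,p\le b|X|$, such that for all $i\ge1$ we have $N(Y_i)\subseteq Y_0$, $|N(Y_i)|\le b$, and $G[N[Y_i]]$ has treewidth at most $b$.
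\end{proposition}

\begin{proposition}[\cite{RS20,Courcelle}; see also \cite{meta}]\label{prop:MN}
The boundaried graphs with a given boundary size can be partitioned into finitely many classes such that exchanging one side of a gluing for a graph of the same class does not affect membership in $\Gc$.
\end{proposition}

\section{Hardness on degenerate graphs}\label{sec:hard}

Both reductions use the following gadgets. There is a \emph{root} $g$ with a pendant neighbor. A \emph{hub} is a further vertex with a pendant neighbor. The \emph{clause} $[u_1,\dots,u_p]$ is a new vertex adjacent exactly to $u_1,\dots,u_p$. A \emph{variable} $x$ consists of two \emph{literals} $x,\bar x$ adjacent to $g$, and the clause $[x,\bar x]$. Every CDS contains the root, all hubs and a neighbor of each clause. To \emph{flip} a variable is to jump from one of its literals to the other.

\subsection{The parameter $k$}

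We reduce from the following problem. We are given disjoint sets $D_1,\dots,D_r$ of \emph{values}, where $r\ge2$, and a family of \emph{constraints}, which are sets of values. An \emph{assignment} picks one value from each $D_i$. It is \emph{satisfying} if it meets every constraint. The question is whether two given satisfying assignments are joined by a sequence of satisfying assignments in which one value changes at a time.

With closed neighborhoods as constraints, this contains partitioned token jumping for dominating sets, which is \XL-hard with parameter $r$~\cite{BGS}. With $|D_i|=2$ it is $st$-connectivity for CNF formulas, which is \textsf{PSPACE}-hard~\cite{GKMP}.

\paragraph{The tapes.}
Give every value an \emph{active} and a \emph{passive} version. Define \emph{tests} $\Gamma_1,\dots,\Gamma_m$ as follows. For each constraint, one test consists of both versions of its values. For each pair $i<i'$, one test consists of the passive versions of all values in $D_i\cup D_{i'}$. Thus a choice of one version of one value from each $D_i$ meets all tests if and only if the assignment is satisfying and at most one version is active.

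For each version of each value in $D_i$, take a path, its \emph{strand}, whose vertices have \emph{heights} $2,3,\dots,3m+2$. Identify the top vertices of the two strands of each value, and identify the bottom vertices of all active strands. The result is a tree $U_i$. The \emph{color} of a vertex is its height modulo $3$.

The tree $W_i$ arises from $U_i$ in two steps. First subdivide every edge by a \emph{link}, which gets a fourth color. Then, for every $j$ and every strand whose version lies in $\Gamma_j$, attach a leaf of color $2$, called a \emph{mark}, to the vertex of height $3j$. The \emph{shadow} of this mark is the vertex of height $3j-1$ on the same strand.

\paragraph{The graph $G$.}
Take the root, the trees $W_1,\dots,W_r$ and variables $y_0,y_1,y_2,o_1,\dots,o_r$. Join every link to $g$. For every $i$ and $c\in\{0,1,2\}$, add a hub $h_i^c$ adjacent to all vertices of color $c$ in $W_i$ and to a new vertex $d_i^c$, called a \emph{dock}. Join $d_i^0,d_i^1,d_i^2$ to $y_0,y_1,o_i$, respectively. These literals are the \emph{offers} of the docks. Finally add the following clauses, the middle two for every $i$:
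\[
\text{(1) }[\bar y_0,\bar y_1,\bar y_2],\qquad
\text{(2) }[y_2,\bar o_i],\qquad
\text{(3) }[y_1,y_2,d_i^0],\qquad
\text{(4) }w=[y_0,y_1,\bar o_1,\dots,\bar o_r].
\]
\emph{Unit} $i$ consists of $W_i$ and its three docks. A set is \emph{standard} if it consists of the root, the hubs, one literal of each variable and four vertices of each unit. Standard sets have size $8r+4$, and we put $k=8r+5$. For a standard CDS $X$, let $\Delta(X)=\{c: y_c\notin X\}$, and call $X\cap W_i$ its $i$th \emph{head}. By (1), $\Delta(X)\neq\emptyset$. By (2), the offer of $d_i^c$ is unoccupied for all $c\in\Delta(X)$.

\begin{lemma}\label{lem:head}
In a standard CDS, each head is connected and has at least two vertices, all of different colors. If the offer of $d_i^c$ is unoccupied, then $d_i^c$ is unoccupied and the $i$th head contains a vertex of color $c$.
\end{lemma}
\begin{proof}
The four tokens of unit $i$ have to connect four terminals: the three hubs, and the set formed by $g$ and the occupied literals. A token on a dock lowers the number of components by at most one, and by zero if its offer is unoccupied. A component of the head with $p$ vertices lowers it by at most $p-1$, with equality only if their colors are different. The total must be three. Some offer is unoccupied, so the head is not empty. Hence it has exactly one component, its colors are different, and every occupied dock has an occupied offer. In particular at most two docks are occupied. A hub whose dock is unoccupied needs a neighbor in the head.
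\end{proof}

\begin{lemma}\label{lem:standard}
A reconfiguration sequence that starts at a standard CDS alternates between standard sets and sets of size $k$.
\end{lemma}
\begin{proof}
Let $X$ be a standard CDS and let $X'\subseteq X\cup\{v\}$ be a CDS. It suffices to show that $X'$ has at least four vertices in each unit. Suppose it has at most three in unit $i$. Then each of the three hubs has exactly one occupied neighbor in the unit, and no link is occupied. A token in $W_i$ would be separated from $g$, so all three docks are occupied. By Lemma~\ref{lem:head}, $v$ is a dock. Therefore $X'$ contains no clause and misses some offer of the unit. The corresponding dock is separated from $g$, a contradiction.
\end{proof}

For $c\in\Delta(X)$, let $p_i^c(X)\in V(U_i)$ be the vertex of color $c$ in the $i$th head, or its shadow if that vertex is a mark.

\begin{lemma}\label{lem:position}
Let $X,X'$ be standard CDSs that differ by a jump.
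\begin{enumerate}
\item[(a)] If $c\in\Delta(X)\cap\Delta(X')$, then $p_i^c(X)=p_i^c(X')$.
\item[(b)] If $c,c'\in\Delta(X)$ are distinct, then $p_i^c(X)$ and $p_i^{c'}(X)$ are adjacent in $U_i$.
\item[(c)] If $0,1\in\Delta(X)$, then $p_i^0(X)$ carries a mark for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
A connected subset of $W_i$ with at most one link is contained in a set formed by a link, its two neighbors in $W_i$, and possibly a mark attached to one of these.

(a) If the vertex of color $c$ changes, then the union of the old and the new head is such a connected subset. Two vertices of equal color in it are a mark and its shadow.

(b) The only possible exception is a head containing a mark at height $3j$ and the vertex of height $3j+1$, with $\{c,c'\}=\{1,2\}$. This head has four vertices, so $d_i^0$ is unoccupied and (3) is violated.

(c) By (4), some $o_i$ is unoccupied. The $i$th head then contains the colors $0,1,2$, so it contains a mark.
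\end{proof}

A \emph{level} is a tuple $p=(p_1,\dots,p_r)$ of vertices $p_i\in V(U_i)$ of equal height. A \emph{step} moves every coordinate to a neighbor and results in a level. It is \emph{legal} unless it goes between heights $3j$ and $3j+1$ and none of the $r$ strands involved belongs to $\Gamma_j$.

For a level $p$ of color $c$, let $R(p)$ be the following standard CDS. It has $\Delta=\{c\}$, and it contains $o_i$ if and only if it contains $y_2$. In unit $i$ it contains $p_i$, a link adjacent to $p_i$, and the two docks other than $d_i^c$. The choice of the links can be changed by jumps. Levels of maximum height correspond to assignments. Let $S$ and $T$ be the sets $R(p)$ for the two given assignments.

\begin{lemma}\label{lem:steps}
There is a reconfiguration sequence from $R(p)$ to $R(q)$ if and only if legal steps lead from $p$ to $q$.
\end{lemma}
\begin{proof}
Consider the standard sets of a reconfiguration sequence. A jump flips at most one variable, so consecutive sets $\Delta(X)$ intersect. By Lemma~\ref{lem:position}(a) and (b), we can pass from $p$ to $q$ through tuples $(p_i^c(X))_i$, each time moving all coordinates from a color $c$ to neighbors of a color $c'$. Such a move changes all heights by the same amount, so it is a step. It is legal by (c).

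Conversely, let a legal step lead from $p$, of color $c$, to $q$, of color $c'$. Start at $R(p)$. In every unit, jump the link token to the link between $p_i$ and $q_i$, and then jump from $d_i^{c'}$ to $q_i$. If $\{c,c'\}=\{0,1\}$, take the least $i$ for which $p_i$ or $q_i$ carries a mark, jump from $d_i^2$ to that mark, and flip $o_i$. If $c'=2$, flip all $o_i$. Finally flip $y_{c'}$. All these sets are CDSs; note that the docks $d_i^0$ stay occupied if $\{c,c'\}=\{1,2\}$. The same procedure started at $R(q)$ ends in the same set.
\end{proof}

\begin{lemma}\label{lem:correct}
$(G,S,T,k)$ is a yes-instance if and only if the given instance is.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:steps}. To change the $i$th value, descend on the active strand of the old value and on the passive strands of the other values. Then ascend on the active strand of the new value and on the same passive strands. All steps are legal.

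Conversely, consider legal steps between two consecutive visits to the maximum height. If the minimum height is not reached, no coordinate changes its strand, so the assignment is unchanged. Otherwise the first descent passes all tests, so at most one of its strands is active. The other coordinates cannot leave their strands, and hence at most one value changes. The last ascent also passes all tests, so the new assignment is satisfying.
\end{proof}

\begin{lemma}\label{lem:width}
$G$ is $2$-degenerate, has treewidth at most $5$, and has pathwidth at most $10$.
\end{lemma}
\begin{proof}
Delete the vertices in the following order: the pendant vertices; each $W_i$, leaves first; the hubs; the docks; all clauses except (1) and (4); all $o_i,\bar o_i$; $w$; all $\bar y_c$; all $y_c$; the rest. Each vertex has at most two neighbors when it is deleted.

For the treewidth we eliminate the vertices of $G-g$, each time making the neighborhood a clique, and check that no neighborhood has more than four vertices. Begin with the pendant vertices. For each $i$, eliminate the following in turn:
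\begin{itemize}
\item $W_i$, leaves first (the neighbors are among the parent and the three hubs);
\item the three hubs, $d_i^1$, $d_i^2$, the clauses $[o_i,\bar o_i]$, (2) and (3), and $o_i$ (at most three neighbors each);
\item $\bar o_i$ (neighbors $d_i^0,y_1,y_2,w$), and then $d_i^0$ (neighbors $y_0,y_1,y_2,w$).
\end{itemize}
Then eliminate $w$, the clauses $[y_c,\bar y_c]$ and the $\bar y_c$. Four vertices remain. So $G-g$ has treewidth at most $4$.

For the pathwidth, remove $g,y_0,y_1,y_2,w$. In each remaining component, deleting at most four vertices leaves a forest of caterpillars: use the three hubs and the common bottom vertex of the active strands, or the clause (1). The pathwidth is thus at most $5+4+1$.
\end{proof}

The reduction runs in logarithmic space. The problem belongs to \XL, and to \textsf{PSPACE}, because undirected reachability among the $n^{\Oof(k)}$ candidate sets can be decided in space $\Oof(k\log n)$~\cite{Reingold}. We have proved the following.

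\begin{theorem}\label{thm:xl}
On $2$-degenerate graphs of treewidth at most $5$ and pathwidth at most $10$, \CDSR{} is \textsf{PSPACE}-complete, and \XL-complete when parameterized by $k$.
\end{theorem}

\subsection{The parameter $k+\ell$}

\begin{lemma}\label{lem:2deg}
A $2$-degenerate graph with a dominating set of size at most $k$ has treewidth at most $3k+2$.
\end{lemma}
\begin{proof}
Let $D$ be the dominating set, and let a component of $G-D$ have $n$ vertices and $m$ edges. Together with $D$ it spans at least $m+n$ and at most $2(n+k)$ edges. So the component is a tree with at most $2k+1$ additional edges, and its treewidth is at most $2k+2$.
\end{proof}

For the lower bound, let $(F;V_1,\dots,V_r)$, $r\ge2$, be an instance of the $\mathsf{W}[1]$-hard problem \textsc{Multicolored Clique}~\cite{book}, where the $V_i$ are nonempty independent sets. Let $\pi_1,\dots,\pi_m$ be the two-element subsets of $\{1,\dots,r\}$.

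Take the root and variables $c_1,\dots,c_r,z_1,\dots,z_{2m}$. \emph{Selector} $i$ consists of $V_i$, a vertex $s_i$, and for each $v\in V_i$ a \emph{partner} $v'$ adjacent to $v$ and $s_i$. Add a hub $h_i$ adjacent to $V_i\cup\{s_i,c_i\}$ and a hub $h_i'$ adjacent to the partners of selector $i$. For every edge $uv$ of $F$, add a \emph{probe} adjacent to $u$, $v$ and $g$. Add the clauses
\[
[\bar c_1,\dots,\bar c_r],\qquad
[z_j,\bar z_{j+1}]\ \ (j<2m),\qquad
[\bar z_{2j-1},z_{2j},\bar c_i]\ \ (j\le m,\ i\in\pi_j),
\]
and for each $i$ the \emph{lock} $[V_i,\bar z_1,z_{2m}]$. The set $S$ consists of the root, the hubs, all $c_i$, the literal $\bar c_1$, all $\bar z_j$, all $s_i$, and one fixed partner in each selector. The set $T$ has the $z_j$ in place of the $\bar z_j$. Put $k=|S|+1=5r+2m+3$.

The graph is $3$-degenerate. To see this, delete in turn the pendant vertices, the probes, the partners, the rest of the selectors, the hubs, all clauses but the first, and the literals.

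\begin{lemma}\label{lem:clique}
If $F$ has a multicolored clique, then there is a reconfiguration sequence from $S$ to $T$ of length at most $8r+16m$. Otherwise there is none of any length.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_r$ be a multicolored clique. In selector $i$, jump the partner token to $v_i'$ and then jump from $s_i$ to $v_i$. For $j=1,\dots,m$, with $\pi_j=\{i,i'\}$, do the following. Jump from $\bar c_1$ to $\bar c_i$ (if $i\ne1$), from $c_i$ to the probe of $v_iv_{i'}$, and from $c_{i'}$ to $\bar c_{i'}$. Flip $z_{2j-1}$ and $z_{2j}$, and undo the three jumps. At the end, reset the selectors.

Conversely, every CDS contains a \emph{skeleton} of size $k-2$, consisting of the root, the hubs, one literal of each variable, and an edge $vv'$ or $s_iv'$ in each selector. The edge is needed to connect $h_i'$. By the first clause we can choose the skeleton to contain some $\bar c_i$. It then does not connect selector $i$ to $g$, so the CDS also contains $c_i$, a lock or a probe. Hence every sequence from $S$ to $T$ alternates between sizes $k-1$ and $k$. Each set of size $k-1$ has exactly one literal of each $z_j$ and exactly two vertices in each selector.

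In these sets the occupied $z_j$ form a prefix of $z_1,\dots,z_{2m}$, whose length changes by at most one per jump. Consider the time strictly between the last moment at which the length is $0$ and the next moment at which it is $2m$. During this time the locks force selector $i$ to contain an edge $v_iv_i'$. One jump cannot change this edge, so $v_i$ is constant. For each $j$, the length equals $2j-1$ at some moment. Then $\bar c_i$ and $\bar c_{i'}$ are occupied, where $\pi_j=\{i,i'\}$, and we choose a skeleton containing both. The single additional token must connect both selectors to $g$. It is therefore a probe adjacent to $v_i$ and $v_{i'}$. So $v_1,\dots,v_r$ form a clique.
\end{proof}

The existence of a sequence of length at most $\ell$ is expressed by a monadic second-order formula that depends only on $k$ and $\ell$. Lemma~\ref{lem:2deg}, Courcelle's theorem~\cite{Courcelle} and Lemma~\ref{lem:clique} now give the following.

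\begin{theorem}\label{thm:kl}
\CDSR{} parameterized by $k+\ell$ is fixed-parameter tractable on $2$-degenerate graphs and $\mathsf{W}[1]$-hard on $3$-degenerate graphs.
\end{theorem}

\section{A linear kernel on graphs excluding $K_4\vee P_t$}\label{sec:kernel}

Throughout this section, $\Gc$ is a minor-closed class with $K_4\vee P_t\notin\Gc$. Constants may depend on $\Gc$ and $t$, but never on $k$. We first show that a part of the graph with a small boundary may be assumed to be dominated by a bounded set at all times. We then prove that such parts have finitely many behaviors, and finally we decompose the graph into $\Oof(k)$ of them.

\subsection{Local domination cores}

\begin{definition}
A \emph{piece} $(P,B)$ is a graph $P$ with boundary $B$ in which every vertex $v\notin B$ has a neighbor in $B$. Such a vertex is \emph{interior}, and its \emph{type} is $N(v)\cap B$. A \emph{context} is a tuple $(G_0,S,T,k)$, where $G_0$ is a boundaried graph and $S,T\subseteq V(G_0)$. The \emph{answer} of the piece in the context is yes if, in the glued graph, $S$ and $T$ are CDSs of size at most $k$ joined by a reconfiguration sequence.

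A set is \emph{guarded} if it meets the type of every interior vertex. The \emph{guarded answer} is defined like the answer, but allows only guarded CDSs. Two pieces are \emph{equivalent} if they have the same answer in every context. They are \emph{g-equivalent} if they have the same set of types and the same guarded answer in every context.
\end{definition}

\begin{lemma}\label{lem:shrink}
Let $(P,Z)$ be a piece in a context. Every guarded CDS $X$ can be reduced, by deleting interior vertices only, to a guarded CDS with at most $2|Z|$ interior vertices.
\end{lemma}
\begin{proof}
Let $\omega$ be the set of non-interior vertices of $X$, and assume $\omega\neq X$. Every component of $\omega$ meets $Z$, and every interior vertex has a neighbor in $\omega$. So the components can be merged one at a time, each time using at most two interior vertices of $X$. Each vertex of $Z\setminus X$ needs at most one more interior vertex to be dominated.
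\end{proof}

\begin{lemma}\label{lem:core}
For every $b$ there is $z$ such that every piece $(P,B)$ with $P\in\Gc$ and $|B|\le b$ has a set $Z\supseteq B$, $|Z|\le z$, with the following property. If $X\subseteq V(P)$ dominates $P-Z$ and $|X|\le6|Z|$, then $X\cap Z$ dominates $P-Z$.
\end{lemma}
\begin{proof}
The graph $P$ has no subgraph $K_{d,d}$ for $d=t+4$. We maintain a set $Z$ and a family $\mathcal A$ of nonempty subsets of $Z$ of size less than $d$, such that the neighborhood of every vertex outside $Z$ contains a member of $\mathcal A$. Initially $Z=B$, and $\mathcal A$ consists of the singletons.

Suppose that $X$ violates the property, and let $v\notin Z$ be a vertex not dominated by $X\cap Z$. Take $A\in\mathcal A$ with $A\subseteq N(v)$. Then $A\cap X=\emptyset$. Add $X$ to $Z$, and replace $A$ by the sets $A\cup\{x\}$ for $x\in X$. If these sets have size $d$, each has fewer than $d$ common neighbors; add those to $Z$ and discard the sets. This maintains the invariant.

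Let $n_i$ be the number of members of $\mathcal A$ of size $i$. In each round the vector $(n_1,\dots,n_{d-1})$ decreases lexicographically, and $|Z|$ grows by a factor of at most $1+6d$. So the entries of the vector after $s$ rounds are bounded in terms of $b,d,s$. There is no infinite decreasing sequence of vectors. By K\H{o}nig's lemma, the number of rounds is bounded in terms of $b$ and $d$.
\end{proof}

A context for $(P,B)$ becomes a context for $(P,Z)$, with the same glued graph, when we add the vertices of $Z\setminus B$ to it as isolated boundary vertices.

\begin{lemma}\label{lem:guard}
For $Z$ as in Lemma~\ref{lem:core}, the answer of $(P,B)$ equals the guarded answer of $(P,Z)$ in every context.
\end{lemma}
\begin{proof}
We may assume $Z\ne\emptyset$. The \emph{load} of a set is its number of vertices in $P$. A CDS of load at most $6|Z|$ is guarded with respect to $Z$. The sets $S$ and $T$ have load at most $|Z|$.

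Since $Z$ dominates $P$, there is a set $C\supseteq Z$ with $|C|\le3|Z|$ such that any two vertices of $Z$ in the same component of $P$ are connected in $P[C]$. For a CDS $X$, put $X^*=(X\setminus V(P))\cup C$. This is a guarded CDS, because $X\cup Z$ is a CDS whose paths through $P$ can be rerouted in $C$.

In a reconfiguration sequence from $S$ to $T$, consider a maximal run $X_i,\dots,X_j$ of sets of load at least $6|Z|$. Its ends have load exactly $6|Z|$, so they are guarded. Let $X_i^\circ\subseteq X_i$ and $X_j^\circ\subseteq X_j$ be given by Lemma~\ref{lem:shrink}. Replace the run by
\[
X_i,\ X_i^\circ,\ X_i^*,\ X_{i+1}^*,\ \dots,\ X_j^*,\ X_j^\circ,\ X_j.
\]
The starred sets have size at most $k-3|Z|$, and consecutive ones differ in at most one vertex. Also $|X_i^\circ\cup X_i^*|\le k-6|Z|+5|Z|$, and likewise for $j$. So consecutive sets are compatible, and all are guarded. The converse is trivial.
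\end{proof}

\subsection{Regions with three hubs}

\begin{definition}
A \emph{region} of a piece $(P,Z)$ consists of a set $K$ of interior vertices, a set $Q\subseteq V(P)\setminus K$ of at most three \emph{hubs}, and a set $Y\subseteq K$ of \emph{gates}, such that
\begin{enumerate}
\item[(R1)] $P[K]$ is connected, and only gates have neighbors outside $K\cup Q$ among the vertices of $K$;
\item[(R2)] every vertex of $N[K]\setminus Q$ is interior, and its type is contained in $Q$;
\item[(R3)] adjacent vertices of $K$ have different types.
\end{enumerate}
\end{definition}

Hubs need not have pendant neighbors here. We regard a region as the graph $P[K\cup Q]$ with boundary $Q\cup Y$, so that it can be replaced by another region.

\begin{lemma}[$\star$]\label{lem:region}
For every $c$, the regions with at most $c$ gates can be partitioned into finitely many classes such that replacing a region by one of the same class yields a g-equivalent piece.
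\end{lemma}

The tapes of Section~\ref{sec:hard} use four hubs, counting the root. The excluded minor rules out such tapes.

\begin{lemma}\label{lem:path}
For all $b,z,L$ there is $n$ with the following property. Let $(P,Z)$ be a piece with $P\in\Gc$, treewidth at most $b$ and $|Z|\le z$, in which adjacent interior vertices have different types. If $P-Z$ contains a path $\Pi$ on $n$ vertices, then there is a region with at most $2b+2$ gates and $|K|>L$.
\end{lemma}
\begin{proof}
Put $s=8(b+1)(L+1)$, and root a tree decomposition of $P-Z$ of width at most $b$. Repeatedly select a lowest node whose subtree contains more than $s$ vertices of $\Pi$ that do not occur in the subtree of a previously selected node. Then close the selection under lowest common ancestors. At most $2n/s$ nodes are selected, so the union $U$ of their bags has at most $n/(4L+4)$ vertices. Each component of $P-Z-U$ has at most $s$ vertices of $\Pi$ and at most $2b+2$ neighbors in $U$.

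For large $n$, the set $U$ and the components of $\Pi-U$ with at most $L$ vertices cover at most $(L+1)(|U|+1)\le n/2$ vertices of $\Pi$. So at least $n/(2s)$ components $C_1,C_2,\dots$ of $P-Z-U$ meet $\Pi$ and have more than $L$ vertices.

Call a path from $C_i$ to $Z$ \emph{short} if it has at most three edges. Suppose that, for some $i$, a set $Q$ of at most three vertices outside $C_i$ meets all short paths. Put $Y=N(C_i)\setminus Q$ and $K=C_i\cup Y$. Every vertex of $N[K]\setminus Q$ is reached from $C_i$ by a path with at most two edges that avoids $Q$. So it is not in $Z$, and its neighbors in $Z$ lie in $Q$. In particular $Y\subseteq U$, and we have found the required region.

Otherwise, for each $i$ we can choose at most $1+3+9+27=40$ short paths that no three vertices outside $C_i$ meet. Indeed, take a short path, branch on its at most three vertices outside $C_i$, take a short path avoiding the vertices chosen so far, and continue to depth three. Let $W_i$ consist of $Z$ and the vertices of the chosen paths outside $C_i$. These sets have bounded size. For large $n$ we can therefore keep arbitrarily many indices such that $W_i\cap C_j=\emptyset$ for all $i,j$, and such that any two of the $W_i$ intersect in the same set $A\supseteq Z$.

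Follow each path chosen for $i$ until it first meets $A$. Let $B_i$ consist of $C_i$ and the vertices passed before that point. At least four different vertices of $A$ are reached. After discarding further indices, the $B_i$ are disjoint connected sets outside $A$ that are all adjacent to the same four vertices $a_1,\dots,a_4\in A$.

Some component $\Pi'$ of $\Pi-A$ meets many of the $B_i$. It enters each of them a bounded number of times, since $|N(C_i)\cap U|$ and $|B_i\setminus C_i|$ are bounded. Join two indices if $\Pi'$ visits their sets consecutively. This defines a large connected graph of bounded degree, which contains a path on $t+3$ vertices. Hence $P$ has as a minor a path on $t+3$ vertices that are all adjacent to $a_1,\dots,a_4$. Contracting its first three vertices into $a_1,a_2,a_3$ gives $K_4\vee P_t$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:index}
For every $b$, the pieces in $\Gc$ with boundary size and treewidth at most $b$ fall into finitely many equivalence classes.
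\end{lemma}
\begin{proof}
Let $\Gc_b$ be the minor-closed class of graphs in $\Gc$ of treewidth at most $b$. By Lemmas~\ref{lem:core} and~\ref{lem:guard}, it suffices to show that, for each $z\ge1$, the pieces $(P,Z)$ with $P\in\Gc_b$ and $|Z|=z$ fall into finitely many g-equivalence classes. In such a class, choose $P$ with the fewest vertices and then with the fewest edges. We bound its size.

Two interior vertices of the same type have a common neighbor in every guarded set. An edge between them could therefore be deleted, so there is no such edge.

Refine the partition of Lemma~\ref{lem:region}, for $c=2b+2$, by Proposition~\ref{prop:MN} for $\Gc_b$. Choose $L$ such that each class has a member with $|K|\le L$. By minimality, $P$ has no larger region with at most $c$ gates. By Lemma~\ref{lem:path}, the paths in $P-Z$ have bounded length.

Next let $A\supseteq Z$. Call two components of $P-A$ \emph{twins} if some isomorphism between them preserves neighborhoods in $A$. Suppose there are more than $4z$ pairwise twins, and let $C$ be one of them. We claim that $P-C$ is g-equivalent to $P$. The set of types is the same, and a set avoiding $C$ is a guarded CDS before the deletion if and only if it is one afterwards.

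Consider a sequence $X_0,X_1,\dots$ of guarded CDSs from $S$ to $T$ with consecutive sets compatible. By Lemma~\ref{lem:shrink}, we may assume that each set meets at most $2z$ twins. Permutations of the twins give automorphisms of the glued graph that fix $S$ and $T$. Since $X_i\cup X_{i+1}$ misses some twin, we can successively choose such automorphisms $\sigma_i$ so that $\sigma_i(X_i)$ avoids $C$ and $\sigma_{i+1}$ agrees with $\sigma_i$ on $X_i$. The sets $\sigma_i(X_i)$ form a sequence that avoids $C$. This proves the claim and contradicts minimality.

Finally take a depth-first search forest of $P-Z$. Its height is bounded. The subtrees at the children of a vertex $v$ are components of $P-A$, where $A$ consists of $Z$, $v$ and the ancestors of $v$. If these subtrees have bounded size, they fall into boundedly many twin classes, so their number is bounded. By induction on the height, all trees have bounded size. The same argument with $A=Z$ bounds their number.
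\end{proof}

\subsection{Reduction rules}

Fix an instance $(G,S,T,k)$ with $G\in\Gc$, and put $D=S\cup T$. The first rule adapts a rule of Alber, Fellows and Niedermeier for \textsc{Dominating Set}~\cite{AFN}.

\medskip\noindent\textbf{Rule 1.} Let $v$ be a neighbor of $e\in D$ of degree at least two. Suppose that every $u\in N[v]\setminus\{e\}$ satisfies $u\notin D$ and $N[u]\subseteq N[e]$. Delete all edges at $v$ except $ve$.

\begin{lemma}\label{lem:rule1}
Rule 1 yields an equivalent instance.
\end{lemma}
\begin{proof}
Let $f$ send $N[v]$ to $e$ and fix all other vertices. If $X$ is a CDS of $G$, then $f(X)$ is a CDS of $G$ that contains $e$ and avoids $v$. So it is a CDS of the new graph. The map $f$ fixes $S$ and $T$ and preserves compatibility. Conversely, every CDS of the new graph is a CDS of $G$.
\end{proof}

\begin{lemma}\label{lem:grid}
For all $p,q$ there is $r$ with the following property. Suppose that a graph in $\Gc$ contains a model of the $r\times r$ grid and at most $p$ connected sets, disjoint from the model and from each other. Then at most one of these sets is adjacent to the model of some $q\times q$ subgrid with consecutive rows and columns.
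\end{lemma}
\begin{proof}
The disjoint union of $K_2\vee P_t$ and a vertex is planar, so it is a minor of the $\gamma\times\gamma$ grid for some $\gamma$. Put $r=q\gamma^p$. While two of the sets are adjacent to the current subgrid, divide it into $\gamma\times\gamma$ equal blocks. If both sets were adjacent to every block, we would obtain $K_4\vee P_t$ as a minor, using the extra vertex to join the two sets. So some block misses one of them, and we continue in that block.
\end{proof}

\begin{lemma}\label{lem:modulator}
If Rule 1 does not apply, then there is a set $X\supseteq D$ of size $\Oof(k)$ such that $G-X$ has bounded treewidth.
\end{lemma}
\begin{proof}
Let $r$ be a sufficiently large constant. By Proposition~\ref{prop:EP}, it suffices to show that $G-D$ does not contain $|D|$ disjoint models of the $r\times r$ grid. Suppose it does. Enlarge the branch sets until the models cover every component of $G-D$ that they meet. Contracting each model and deleting the other components gives a graph in $\Gc$ on $2|D|$ vertices. So some model $U$ is adjacent to at most $p$ other models and vertices of $D$, where $p$ depends only on $\Gc$.

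We apply Lemma~\ref{lem:grid} three times, each time passing to a strictly smaller subgrid. First we get a large subgrid $U_1$ that is adjacent to at most one of these $p$ sets. Since $D$ is dominating, this set is a single vertex $e\in D$, and $U_1\subseteq N(e)$. The set $U\setminus U_1$ is connected. Applying the lemma to $U_1$ with the sets $\{e\}$ and $U\setminus U_1$ gives a large subgrid $U_2$ with $N[U_2]\subseteq U_1\cup\{e\}$. In the same way we get a $2\times2$ subgrid $U_3$ with $N[U_3]\subseteq U_2\cup\{e\}$. Rule 1 applies to every vertex of $U_3$, a contradiction.
\end{proof}

Let $b$ be the constant of Proposition~\ref{prop:decomp} for the treewidth bound of Lemma~\ref{lem:modulator}. Consider the pieces in $\Gc$ with boundary size and treewidth at most $2b+1$. Refine their finitely many equivalence classes (Lemma~\ref{lem:index}) by Proposition~\ref{prop:MN} for $\Gc$. Fix a representative of each class, and let $\lambda\ge1$ bound the numbers of interior vertices of the representatives. If $W\subseteq V(G)\setminus D$, then $G[N[W]]$ with boundary $N(W)$ is a piece, because $S$ dominates $W$.

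\medskip\noindent\textbf{Rule 2.} Let $W\subseteq V(G)\setminus D$ with $\lambda<|W|\le2\lambda$. If the piece $(G[N[W]],N(W))$ has boundary size and treewidth at most $2b+1$, replace it by its representative.

\begin{theorem}\label{thm:kernel}
Let $\Gc$ be a minor-closed class that excludes $K_4\vee P_t$ for some $t$. There is a polynomial-time algorithm that transforms every instance $(G,S,T,k)$ of \CDSR{} with $G\in\Gc$ into an equivalent instance $(G',S,T,k)$ with $G'\in\Gc$ and $|V(G')|=\Oof(k)$.
\end{theorem}
\begin{proof}
Apply Rules 1 and 2 exhaustively. Both preserve the answer and membership in $\Gc$. Rule 2 concerns only finitely many pieces, so it can be implemented by trying all sets $W$ and consulting a fixed table. Rule 2 lowers the number of vertices. Rule 1 keeps the vertices and lowers the number of edges. Hence the total time is polynomial.

Apply Lemma~\ref{lem:modulator} and Proposition~\ref{prop:decomp} to the final graph $G'$ to obtain $Y_0\supseteq D$ and $Y_1,\dots,Y_p$, with $|Y_0|,p=\Oof(k)$. Suppose that $|Y_i|>\lambda$ for some $i\ge1$. Take a nice tree decomposition of $G'[Y_i]$ of width at most $b$ with an empty root bag. Choose a lowest node for which the set $W$ of vertices that occur below it, but not in its bag, has more than $\lambda$ elements. Then $|W|\le2\lambda$, and $N(W)$ is contained in the union of the bag and $N(Y_i)$. So Rule 2 applies, a contradiction. Therefore $|V(G')|\le|Y_0|+\lambda p=\Oof(k)$.
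\end{proof}

Since $K_4\vee P_2=K_6$, the theorem covers $K_6$-minor-free graphs, and thus planar graphs, apex graphs and graphs of treewidth at most $4$. Since $K_4\vee P_t$ contains $K_{3,t}$, it also covers every class of bounded genus. A minor-closed class that contains $K_6$ and is closed under clique-sums contains all graphs of treewidth at most $5$. With Theorem~\ref{thm:xl} we obtain the following dichotomy.

\begin{corollary}\label{cor}
Let $\Gc$ be a minor-closed class that is closed under clique-sums. If $K_6\notin\Gc$, then \CDSR{} parameterized by $k$ has a linear kernel on $\Gc$. Otherwise it is \XL-complete on $\Gc$.
\end{corollary}

\appendix
\section{Details omitted from Section 4}

\subsection*{Proof of Lemma~\ref{lem:region}}

The \emph{color} of $v\in K$ is $N(v)\cap Q$. By (R2) and (R3), colors are nonempty, and adjacent vertices of $K$ have different colors. The \emph{label} of $v$ is its color, together with its name if it is a gate. Regions in the same class will agree on the graph induced by $Q\cup Y$, on which hubs lie in $Z$, and on the set of labels. So a replacement preserves the set of types and produces a region again. The remaining conditions that define the classes are given after Claim~\ref{cl:touch}.

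Fix a context. Let $G$ be the glued graph, and let $G'$ be the glued graph after $K$ has been replaced by $K'$. A \emph{solution} is a guarded CDS. We write a solution as $X=\omega\cup I$, with \emph{inner part} $I=X\cap K$ and \emph{outer part} $\omega=X\setminus K$.

By (R2), every vertex of $N[K]\setminus Q$ has an occupied hub as a neighbor. Hence every component of $G[\omega]$ contains a hub. The inner part has only two tasks: to dominate the hubs not dominated by $\omega$, and to connect the components of $G[\omega]$. Define the \emph{deficit} of $\omega$ as the number of undominated hubs plus the number of components minus one. It is at most two. Components are connected through single vertices or single edges of $G[I]$, and vertices with equal labels have the same neighbors outside $K$. This gives two facts.
\begin{enumerate}
\item[(O1)] Some subset of $I$ with at most four vertices completes $\omega$ to a solution.
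\item[(O2)] Whether $I$ completes $\omega$ depends only on the set of labels in $I$ and the set of pairs of labels on the edges of $G[I]$. It is monotone in both, and the criterion is the same in $G$ and $G'$.
\end{enumerate}

A \emph{state} is a solution with $|X|\le k-1$ and $|I|\le4$. A \emph{walk} is a sequence of states in which consecutive ones are compatible. A reconfiguration sequence of solutions becomes a walk when we omit the sets of size $k$ and apply (O1). If the sequence joins $S\neq T$, then the ends of the walk are subsets of $S$ and $T$, and so they avoid $K$. By symmetry, it suffices to show that two states that avoid $K$ and are joined by a walk in $G$ are also joined by a walk in $G'$.

\paragraph{Loose and rigid states.}
Fix a set $R\subseteq K$ of \emph{anchors}, of size bounded in terms of the number of gates, that contains for every path on at most three vertices in $G[K]$ a path with the same labels, its \emph{copy}. A gate is its own copy. Two states are \emph{inner-connected} if they are joined by a walk with constant outer part. A state is \emph{loose} if it is inner-connected to a state with $I\subseteq R$, and \emph{rigid} otherwise.

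Let $G^-$ be $G$ without the edges inside $K$. A \emph{witness} of $X$ is a minimum set of edges of $G[I]$ whose addition makes $G^-[X]$ connected. It has at most two edges. By (O2), an inner token that is not on the witness can jump to any vertex with the same label. In the moves below we allow several tokens on one vertex, which only makes the sets smaller.
\begin{enumerate}
\item[(L1)] If $G^-[X]$ is connected, or can be made so by edges between anchors, then $X$ is loose. Indeed, the other inner tokens can jump to their copies.
\item[(L2)] If a subset of $I$ completes $\omega$ to a solution of size at most $k-2$, then $X$ is loose. Indeed, in that solution we can move a witness path $v_1v_2v_3$ to its copy $u_1u_2u_3$: add $u_1,u_2$, remove $v_1$, add $u_3$, and remove $v_2,v_3$. Single edges are moved in the same way. Then (L1) applies.
\end{enumerate}
So a rigid state has size $k-1$, and its inner part is inclusion-minimal.

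A vertex of $K$ is \emph{special} if its color contains at least two hubs. A \emph{triple} is a connected set of three vertices of $K$ whose colors are three different singletons.

\begin{claim}\label{cl:kinds}
Every rigid state $X$ is of one of the following kinds.
\begin{enumerate}
\item[(T)] $G^-[X]$ has three components, and $I$ is a triple.
\item[(E)] $G^-[X]$ has two components, and the witness is an edge $e$ that contains no gate. If the deficit is one, then $I=e$. Otherwise $I=e\cup\{z\}$, where $z$ dominates the undominated hub or is adjacent to two components of $G[\omega]$; possibly $z\in e$. No vertex of $K$ is adjacent to occupied hubs in both components of $G^-[X]$.
\end{enumerate}
\end{claim}
\begin{proof}
By (L1), $G^-[X]$ has two or three components. Suppose it has three. Then all hubs are occupied, the vertices of $I$ have singleton colors, and by minimality they all lie on the witness. If the witness is a path, then $I$ is a triple. Otherwise it consists of disjoint edges $e,f$ with different pairs of colors, and we show that $X$ is loose.

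If $K$ has a special vertex, then this vertex and one of $e,f$ connect all hubs. Add the vertex, remove the other edge, and apply (L2). If $K$ has no special vertex, then $G[K]$ is connected and properly colored with three singletons. Take a shortest path from $e$ to the color that $e$ misses. Move the two tokens of $e$ along this path by jumps, up to its last but one vertex. The pair of colors never changes. Add the last vertex to obtain a triple, remove the tokens of $f$, and apply (L2).

Now suppose there are two components. The description of $I$ follows from minimality. If one end of $e$ were a gate, the other end could jump so that $e$ becomes its copy, and (L1) would apply. If some vertex were adjacent to occupied hubs in both components, an end of $e$ other than $z$ could jump there, and again (L1) would apply.
\end{proof}

The \emph{head} of a rigid state is the triple $I$ or the edge $e$. An E-state is \emph{low} if its deficit is two and $z\in e$, and \emph{high} otherwise. A vertex $z\notin e$ is called \emph{spare}.

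In an E-state, some hub $a$ is \emph{lone}, meaning that it is the only occupied hub in its component of $G^-[X]$. The \emph{cut} of the state is the unordered partition of the colors occurring in $K$ into those that contain $a$ and those that do not. If two hubs are lone, every color contains exactly one of them, so the cut is well defined. The edge $e$ crosses the cut, and every edge crossing the cut connects the two components.

In a low state, $z$ is special, since it is not a gate. Moreover, every special vertex can do the task of $z$. Indeed, by Claim~\ref{cl:kinds}, its color is $Q\setminus\{a\}$ if three hubs are occupied, and it contains the unoccupied hub if only two are.

The \emph{range} of a rigid state is
\begin{itemize}
\item the family of all triples, for a T-state;
\item the family of all edges crossing the cut, for a high E-state;
\item the family of all edges that cross the cut and have a special end, for a low E-state.
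\end{itemize}
There are at most seven ranges. They are defined by colors, so they also make sense in $K'$. Replacing the head by any member of the range gives a solution. This holds in $G'$ as well, when the spare vertex is replaced by a vertex with the same label. Two heads $h,h'$ \emph{touch} if $|h\cup h'|\le\min(|h|,|h'|)+1$.

We fix the walk $X_0,X_1,\dots$ in $G$, and write $X_s=\omega_s\cup I_s$, with head $h_s$ if $X_s$ is rigid. We may assume that consecutive states are distinct. Whenever the union of two consecutive rigid states contains a loose state, we insert that state between them.

\begin{claim}\label{cl:touch}
The heads of consecutive rigid states touch. Consecutive E-states have the same cut. If $K$ has a special vertex, then all E-states have the same cut.
\end{claim}
\begin{proof}
Let the states be $X=\omega\cup I$ and $X'=\omega'\cup I'=(X\setminus\{u\})\cup\{v\}$. Two T-states clearly have touching heads.

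Let $X$ be an E-state with head $e$ and $X'$ a T-state. If $u\notin e$, then $e\subseteq I'$. If $u\in e$, then $|I|\le3=|I'|$ forces $|I|=3$ and $\omega=\omega'$. The spare vertex of $X$ is then adjacent to two of the three components of $G[\omega]$ and belongs to $I'$. This contradicts (T).

Let both be E-states, and suppose that their heads $e,e'$ are disjoint. Since $|I|,|I'|\le3$, we have $u\in e$ and $e'=zv$, where $z$ is the spare vertex of $X$. Let $\tilde z\tilde v$ be the copy of $zv$. From $X$, jump $z$ to $\tilde z$ and then $u$ to $\tilde v$. The result is $X'$ with its head replaced by the copy. By (L1), $X$ is loose, a contradiction.

Suppose that $K$ has a special vertex, adjacent to the hubs $b$ and $c$. By Claim~\ref{cl:kinds}, these hubs never lie in different components in an E-state. So the third hub is lone in every E-state.

Finally, suppose that $K$ has no special vertex, and put $M=X\cup X'$ for consecutive E-states. An end $x$ of $e$ has just one neighbor in $G^-$, an occupied hub. If $G^-[M]$ were connected, then $M\setminus\{x\}$ would be a loose state, which we have excluded. In $G^-$, the vertex $v$ has a neighbor in $X$ and $u$ has a neighbor in $X'$. So $G^-[M]$ has two components, and each contains one component of $G^-[X]$ and one of $G^-[X']$. One of the two contains only one hub. That hub is lone in both states.
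\end{proof}

\paragraph{The classes.}
We associate a relational structure with $K$. Its elements are the subsets of $K$ of size at most four. It has a constant for each such set of anchors, under a fixed enumeration of $R$, and the following binary relations.
\begin{enumerate}
\item[(a)] For each isomorphism type of a labeled graph with two distinguished vertex sets, the pairs $(I,J)$ for which $(G[I\cup J],I,J)$ has this type.
\item[(b)] For each set $\Theta$ of isomorphism types of labeled graphs on at most four vertices and each $\beta\le8$, the pairs joined by a sequence of sets with types in $\Theta$ and sizes less than $\beta$, in which consecutive sets have unions of size at most $\beta$.
\item[(c)] For each set $\Lambda$ of ranges, the pairs joined by a sequence of members of ranges in $\Lambda$ in which consecutive members touch. We call such pairs \emph{$\Lambda$-connected}.
\end{enumerate}
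By (O2), inner-connectedness for a given $\omega$ is one of the relations (b), with $\beta=\min(k-|\omega|,8)$, and it is the same one in $G$ and $G'$.

Two regions are in the same class if they agree on the data listed at the start of the proof, have equally many anchors, and their structures satisfy the same first-order sentences of quantifier rank at most $64$. The signature is finite, so there are finitely many classes. We use the usual back-and-forth property: if two tuples satisfy the same formulas of rank $q+1$, then every extension of one tuple by an element can be matched by an extension of the other, preserving all formulas of rank $q$.

A \emph{counterpart} of a rigid state $X_s$ is a pair $(I',h')$ in $K'$ that has the same type (a) as $(I_s,h_s)$. It gives the state $\omega_s\cup I'$ of $G'$. Counterparts of loose states are defined in the same way, without heads.

\begin{claim}\label{cl:mobile}
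Let $J$ be a nonempty interval of indices of rigid states, and let $\Lambda$ be the set of their ranges. There is $s\in J$ such that any two counterparts of $X_s$ with $\Lambda$-connected heads are joined by a walk in $G'$.
\end{claim}
\begin{proof}
For each $s\in J$ with a spare vertex, fix a vertex of $K'$ with the same label. For a member $h$ of the range of $X_s$ in $K'$, let $[s,h]$ be the state of $G'$ that consists of $\omega_s$, $h$ and this vertex, if any. A counterpart with head $h$ is compatible with $[s,h]$. If $h,h'$ touch and are both in the range, then $[s,h]$ and $[s,h']$ are compatible.

If $J$ has only T-states or only E-states, then by Claim~\ref{cl:touch} one range in $\Lambda$ contains all the others. An index with this range is as required.

So assume that both kinds occur. We may assume that no state in $J$ is low. Indeed, if there is a low state, then $K$ has a special vertex, and all E-states have the same cut. Take two consecutive states of different kinds. The head of the E-state lies in a triple, so this state is high. We can restrict $J$ to these two states without changing the union of the ranges.

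All three singleton colors occur in $K$, so all hubs are always occupied. Hence $\omega_s\cup\tau$ is a solution for every $s\in J$ and every triple $\tau$ in $K'$. We next show the following.
\begin{quote}
$(\ast)$ For a fixed triple $\tau$, all states $[s,h]$ with $s\in J$ and $h\subseteq\tau$ are joined by walks.
\end{quote}
Every cut is crossed by an edge of $\tau$; fix one such edge for each cut. Let $\tilde X_s$ consist of $\omega_s$ together with $\tau$ if $|I_s|=3$, and with the edge fixed for the cut of $X_s$ if $|I_s|=2$. Then $\tilde X_s$ is compatible with every $[s,h]$ with $h\subseteq\tau$. By Claim~\ref{cl:touch}, the inner parts of $\tilde X_s$ and $\tilde X_{s+1}$ are nested. Therefore
\[
|\tilde X_s\cup\tilde X_{s+1}|=|\omega_s\cup\omega_{s+1}|+\max(|I_s|,|I_{s+1}|)\le|X_s\cup X_{s+1}|\le k,
\]
which proves $(\ast)$.

Let $X_s$ be a T-state with $s\in J$, and consider a sequence of touching members of ranges in $\Lambda$ from a triple $\tau$ to a triple $\tau'$. We follow it in $G'$, starting at $[s,\tau]$. Suppose we are at $[j,h]$ and the next member is $h'$. If $h'$ is in the range of $X_j$, we move to $[j,h']$. Otherwise $h\cup h'$ is a triple. This is clear if $h$ or $h'$ is a triple. If both are edges, then two different cuts occur, so there is no special vertex, and $h,h'$ share a vertex and have different pairs of colors. By $(\ast)$ we can move to $[j',h']$ for an index $j'\in J$ whose range contains $h'$. At the end, $(\ast)$ takes us to $[s,\tau']$.
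\end{proof}

\begin{claim}\label{cl:transfer}
Let $X_i,\dots,X_j$ be rigid states with at most $d$ different ranges. Suppose that $(I_i,h_i,I_j,h_j)$ and a tuple $(I_i',h_i',I_j',h_j')$ in $K'$ satisfy the same formulas of quantifier rank $8d$. Then $\omega_i\cup I_i'$ and $\omega_j\cup I_j'$ are joined by a walk in $G'$.
\end{claim}
\begin{proof}
We use induction on $d$, the case $d=0$ being vacuous. Let $\Lambda$ be the set of ranges. Call an index \emph{mobile} if it has the property of Claim~\ref{cl:mobile} for this $\Lambda$. Let $s<s'$ be consecutive among the indices in $\{i,\dots,j\}$ that are mobile or equal to $i$ or $j$. By Claim~\ref{cl:mobile}, the states strictly between $s$ and $s'$ have fewer than $d$ ranges.

Extend the given tuples by the inner parts and heads of $X_s,X_{s+1},X_{s'-1},X_{s'}$ and by counterparts of them, preserving all formulas of rank $8(d-1)$. Equality is preserved, so the indices $i$ and $j$ receive the given counterparts. By (a), compatible states receive compatible counterparts. If $s+1<s'$, the counterparts of $X_{s+1}$ and $X_{s'-1}$ are joined by induction. Hence the counterparts of $X_s$ and $X_{s'}$ are joined.

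Do this independently for all such pairs $s,s'$. A mobile index may receive different counterparts from its two sides. By Claim~\ref{cl:touch} and (c), both of their heads are $\Lambda$-connected to $h_i'$, and therefore to each other. So the two counterparts are joined, and the walks can be concatenated.
\end{proof}

We can now finish the proof. For every loose state $X_s$ of the walk, fix an inner-connected state $A_s$ whose inner part consists of anchors. For the two ends of the walk, which avoid $K$, take the state itself. Let $A_s'$ be the state of $G'$ with the same outer part and the corresponding anchors of $K'$.

Let $s<s'$ be consecutive indices of loose states. Choose counterparts of $X_s,X_{s+1},X_{s'-1},X_{s'}$ that preserve all formulas of rank $56$. By (b), the counterparts of $X_s$ and $X_{s'}$ are inner-connected to $A_s'$ and $A_{s'}'$, respectively. By (a) and Claim~\ref{cl:transfer} with $d=7$, they are joined to each other. Hence all the states $A_s'$ are joined by walks in $G'$. These include the two ends of the original walk. \qed

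\end{document}
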